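# GAPS IN GROUP COHOMOLOGY AND SELFEXTENSIONS IN LARGE DEGREES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and $K$ a field of odd characteristic $p$. We show that if $H^m(G,K)\neq 0$ for some $m\geq 1$, then in large degrees the cohomology of $G$ never vanishes in $m$ consecutive degrees. We also show that $H^n(G,K)\neq 0$ for all but finitely many $n$ as soon as the $p$-rank of $G$ is at least $2p-3$. Both statements are sharp, and both conclusions hold for the selfextensions of every module of dimension prime to $p$. We deduce them from an asymptotic version, for groups of arbitrary rank, of Swan's formula for the period of a group with cyclic Sylow $p$-subgroups. Finally, we prove Conjecture S of Erdmann, Klász and Marczinzik for liftable simple modules in blocks with defect groups of exponent $p$.

## Introduction

In this article $G$ is a finite group, $K$ is a field whose characteristic $p$ divides $|G|$, and modules are finite dimensional left modules. We are interested in the set of degrees $n$ with $\mathrm{Ext}^n_{KG}(M,M)\neq 0$. For the trivial module these are the degrees in which $G$ has non-zero cohomology. Erdmann, Klász and Marczinzik [EKM] proposed that degree one controls all the others.

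**Question M 0.1.** *If $M$ is indecomposable and $\mathrm{Ext}^1_{KG}(M,M)\neq 0$, is $\mathrm{Ext}^n_{KG}(M,M)\neq 0$ for every $n\geq 1$?*

**Conjecture S 0.2.** *The answer is positive when $M$ is simple.*

They gave positive answers to Question M for $p$-groups, abelian groups and periodic groups, and they proved Conjecture S for tame blocks. The case of the trivial module, their Conjecture K, was proved by Cruz and Marczinzik [CM]. It follows that if $G$ has a normal subgroup of index $p$, then every module of dimension prime to $p$ has selfextensions in all degrees.

Without such a normal subgroup the cohomology can have gaps, and the general results are much weaker. By Swan [Sw1], it is non-zero in infinitely many degrees. Benson, Carlson and Robinson [BCR] bound the length of the gaps by a number depending on $G$. Bergh, Jorgensen and Thompson [BJT] obtain non-vanishing in all large degrees of some residue class, whose modulus depends on the degrees of the generators of $H^*(G,K)$.

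Our main result extends Conjecture K, in large degrees, from $H^1$ to every $H^m$. It also shows that no hypothesis on low degrees is needed once the rank is large enough.

**Theorem 0.3.** *Let $p$ be odd and let $M$ be a $KG$-module of dimension prime to $p$, for example $M=K$.*

*(1) Assume $H^m(G,K)\neq 0$ for some $m\geq 1$. Then for all large $n$, at least one of the groups $\mathrm{Ext}^{n+1}_{KG}(M,M),\dots,\mathrm{Ext}^{n+m}_{KG}(M,M)$ is non-zero.*

*(2) Assume $G$ has $p$-rank at least $2p-3$. Then $\mathrm{Ext}^n_{KG}(M,M)\neq 0$ for all large $n$.*

Part (1) says that no gap in large degrees is longer than the initial gap in the cohomology of $G$. Part (2) gives the conclusion of Question M and Conjecture S, up to finitely many degrees, for all modules of dimension prime to $p$ over all groups of $p$-rank at least $2p-3$. Example 3.2 shows that both parts are sharp.

We deduce Theorem 0.3 from a local description of the degrees that occur. Let $E$ be an elementary abelian $p$-subgroup of $G$ that is maximal under inclusion, and let $r(E)$ be its rank. We view $N_G(E)/C_G(E)$ as a subgroup of $GL(E)$ and write $d(E)$ for the number of scalar maps in it. Thus $d(E)$ divides $p-1$. We call an integer $n$ *$E$-admissible* if
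$$n\equiv 0,\,-1,\,\dots,\,-r(E) \pmod{2d(E)}.$$

**Theorem 0.4.** *Let $p$ be odd.*

*(1) For each maximal elementary abelian $p$-subgroup $E$ there is $\gamma>0$ such that $\dim H^n(G,K)\geq \gamma\, n^{r(E)-1}$ for all large $E$-admissible $n$.*

*(2) If $0<n<\max\{d(E),\,2d(E)-r(E)\}$ for every maximal elementary abelian $p$-subgroup $E$, then $H^n(G,K)=0$.*

When the Sylow $p$-subgroups are cyclic, $2d(E)$ is the period found by Swan [Sw2], and the cohomology is non-zero exactly in the admissible degrees. Part (1) has a version for modules of any dimension. For instance, a module of maximal complexity has selfextensions in all large degrees divisible by $2(p-1)$, a modulus that does not depend on $G$ (Corollary 2.5).

In the last section we return to simple modules and obtain a result in all degrees. We call a simple module *liftable* if its Brauer character is the restriction of an ordinary character.

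**Theorem 0.5.** *Let $K$ be algebraically closed and let $S$ be a simple $KG$-module in a block whose defect groups have exponent $p$. If $S$ is liftable, or if $p=2$, then Conjecture S holds for $S$.*

By the Fong–Swan theorem, this proves Conjecture S for all such blocks of $p$-solvable groups.

We do not settle Conjecture S in general, and we give no explicit bound for "large". Theorem 0.4 (1) fails for $p=2$. What our method gives at that prime is recorded in Proposition 2.6.

## 1. Maximal elementary abelian subgroups

We refer to [Ben] for group cohomology, transfer, Chern classes and complexity. In Sections 1 and 2 we fix a maximal elementary abelian $p$-subgroup $E$ of $G$ and put
$$C=C_G(E),\qquad N=N_G(E),\qquad W=N/C,\qquad r=r(E),\qquad d=d(E).$$
Let $T\leq W$ be the subgroup of scalar maps. It is central in $W$ and cyclic of order $d$. By maximality of $E$, every element of order $p$ in $C$ lies in $E$, and so is central in $C$.

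We need two classical results.

**Theorem 1.1.** *Let $p$ be odd.*

*(1) (Itô) A finite group in which every element of order $p$ is central has a normal $p$-complement.*

*(2) (Alperin) Let $B$ be maximal among the normal elementary abelian subgroups of a $p$-group $P$. Then every element of order $p$ in $C_P(B)$ lies in $B$.*

*Proof.* See [Hup, IV.5.5 and III.12.1]. □

**Lemma 1.2.** *Let $p$ be odd and let $A$ be a $p$-group in which every element of order $p$ is central. Let $t$ be an automorphism of $A$ of order prime to $p$ that acts on $\Omega_1(A)$ as a scalar $\lambda\neq 1$. Then $A$ is abelian, $C_A(t)=1$, and $t$ acts on $A/A^p$ as $\lambda$.*

*Proof.* Put $Z=\Omega_1(A)$, and let $B/Z$ be maximal among the normal elementary abelian subgroups of $A/Z$. Then $[B,B]\leq Z$ is central and elementary abelian. Since $p$ is odd, $x\mapsto x^p$ is a homomorphism $B\to Z$, and its kernel is $Z$.

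The resulting embedding $B/Z\to Z$ commutes with conjugation by $A$, so $B/Z$ is central in $A/Z$. By Theorem 1.1 (2), it contains every element of order $p$ of $A/Z$. In particular $B$ is $t$-invariant, and the embedding shows that $t$ acts on $B/Z$ as $\lambda$. Thus $A/Z$ satisfies the hypotheses again.

By induction, $A$ has a $t$-invariant central series with elementary abelian factors on which $t$ acts as $\lambda$. By the theorems of Jordan–Hölder and Maschke, $t$ acts as $\lambda$ on both $A/\Phi(A)$ and $A'/[A',A](A')^p$. The second group is generated by the values of the commutator map, which is bilinear on $A/\Phi(A)$. So $t$ also acts on it as $\lambda^2\neq\lambda$. Hence this group is trivial, which forces $A'=1$.

Finally, $C_A(t)\cap Z=1$ implies $C_A(t)=1$. □

For odd $p$, let $O$ be the normal $p$-complement of $C$ given by Theorem 1.1 (1), and put $A=C/O$. Then $O$ is normal in $N$, and $\Omega_1(A)$ is the isomorphic image of $E$.

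**Proposition 1.3.** *Let $p$ be odd and $d>1$. Then $A$ is abelian of rank $r$, and*
$$H^*(C,K)=\Lambda(y_1,\dots,y_r)\otimes K[x_1,\dots,x_r],\qquad |y_i|=1,\quad |x_i|=2,$$
*where a generator of $T$ multiplies all $x_i$ and $y_i$ by the same primitive $d$-th root of unity. Consequently $H^n(C,K)^T=0$ if $n$ is not $E$-admissible, and also if $0<n<\max\{d,2d-r\}$.*

*Proof.* By the Schur–Zassenhaus theorem, the preimage of $T$ in $N/O$ has the form $A\rtimes\langle t\rangle$ with $t$ of order $d$. Lemma 1.2 applies to $A$ and $t$.

We have $H^*(C,K)=H^*(A,K)$. For the $y_i$ take a basis of $\mathrm{Hom}(A/A^p,K)$. For the $x_i$ take a basis of the $K$-span of the first Chern classes of the linear characters of $A$. Restriction identifies this span with $\mathrm{Hom}(E,K)$. As $t$ acts on $A/A^p$ and on $E$ by the same scalar, the first claim follows.

A monomial with $i$ factors of type $y$ and $a$ factors of type $x$ is $T$-invariant exactly when $d$ divides $a+i$. Its degree $2(a+i)-i$ is then admissible, since $0\leq i\leq r$. If moreover $a+i>0$, this degree is at least $d$ and at least $2d-r$. □

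## 2. Selfextensions in large degrees

For the moment $p$ is any prime. The quotient of $H^*(E,K)$ by its nilradical is a polynomial ring $\Pi=K[x_1,\dots,x_r]$. Let
$$\pi:H^*(C,K)\longrightarrow\Pi$$
be induced by restriction. The subgroup $E$ is central in $C$ and is the only maximal elementary abelian $p$-subgroup of $C$. So Quillen's theorem [Q] shows that $\ker\pi$ is nilpotent, and that the image of $\pi$ contains $x_1^q,\dots,x_r^q$ for some power $q$ of $p$.

Let $\Sigma$ be the set of homogeneous elements outside $\ker\pi$. It is multiplicatively closed, central and $W$-stable. For a $KG$-module $X$, put
$$F(X)=\Sigma^{-1}H^*(C,X).$$
This is a $\mathbb Z$-graded module over the ring $F(K)$, with a compatible action of $W$. We write $F^n(X)$ for its part of degree $n$.

The next lemma lets us extend classes from $C$ to $G$. It is a form of the Euler class argument familiar from Quillen's stratification theorem.

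**Lemma 2.1.** *There is $\zeta\in\Sigma$ such that $\zeta^j\sum_{w\in W}wz$ lies in the image of $\mathrm{res}^G_C$ for all $j\geq 1$ and all $z\in H^*(C,X)$.*

*Proof.* Let $V$ be the complement of the $E$-fixed subspace in the regular representation $\mathbb CN$, and let $e\in H^*(N,K)$ be its top Chern class. The restriction of $V$ to $E$ is a sum of non-trivial linear characters. Hence $\zeta=\mathrm{res}^N_C(e)$ lies in $\Sigma$.

If $H\leq N$ does not contain $E$, then $\dim V^H=|N:H|-|N:HE|>0$, so $e$ restricts to zero on $H$. This applies to $H=N\cap g^{-1}Cg$ for every $g\notin N$, because $gEg^{-1}\leq C$ forces $gEg^{-1}=E$. Thus only the trivial double coset contributes to the Mackey formula, and
$$\mathrm{res}^G_C\,\mathrm{tr}_N^G\big(e^j\,\mathrm{tr}_C^N z\big)=\zeta^j\,\mathrm{res}^N_C\,\mathrm{tr}_C^N z=\zeta^j\sum_{w\in W}wz. \qquad\square$$

**Proposition 2.2.** *Let $X$ be a $KG$-module. There is $\gamma>0$ such that $\dim H^n(G,X)\geq\gamma\, n^{r-1}$ for all large $n$ with $F^n(X)^T\neq 0$.*

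*Proof.* The ring $\Pi$ is finite over the image of $H^*(G,K)$. So there are homogeneous classes $b_1,\dots,b_r\in H^*(G,K)$ whose images in $\Pi$ are algebraically independent. Taking powers, we may assume that they have the same degree $L$. Every non-zero homogeneous polynomial in the $b_i$ restricts to a $W$-invariant unit of $F(K)$. Hence the condition $F^n(X)^T\neq 0$ depends only on $n$ modulo $L$, and it suffices to treat one residue class. Fix $n$ with $V:=F^n(X)^T\neq 0$.

*Step 1: the operator $\sum_{w\in W}w$ is non-zero on $V$.* The ring $F^0(K)$ is commutative and local, with nilpotent maximal ideal. Its residue field $\kappa$ is a subfield of $K(x_i/x_j\mid 1\leq i,j\leq r)$ containing all $(x_i/x_j)^q$. An element of $W$ therefore acts trivially on $\kappa$ if and only if it fixes all $x_i/x_j$, that is, if and only if it lies in $T$.

As $|T|$ is prime to $p$, the ring $F^0(K)^T$ is also local with residue field $\kappa$. Its maximal ideal $\mathfrak m$ is nilpotent. So $V/\mathfrak mV$ is a non-zero $\kappa$-vector space with a semilinear action of $W/T$. Let $v$ be a non-zero vector in it. Distinct automorphisms of $\kappa$ are linearly independent, so there is $a\in\kappa$ with
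$$\sum_{w\in W/T}w(av)=\sum_{w\in W/T}w(a)\,w(v)\neq 0.$$
Since $|T|$ is invertible in $K$, this proves Step 1.

*Step 2: clearing denominators.* Choose $z/s\in V$ that is not killed by $\sum_{w\in W}w$. After enlarging the denominator, we may assume that $s$ is $W$-invariant and that its degree is divisible by $L$. Then
$$u=\zeta^L\sum_{w\in W}wz$$
has non-zero image in $F(X)$, and its degree $n_0$ is congruent to $n$ modulo $L$. By Lemma 2.1, $u$ is restricted from $G$.

The products of $u$ with the monomials in $b_1,\dots,b_r$ are restricted from $G$ as well. They are linearly independent, since non-zero homogeneous polynomials in the $b_i$ act invertibly on $F(X)$. Therefore
$$\dim H^{n_0+jL}(G,X)\geq\binom{j+r-1}{r-1}\qquad\text{for all } j\geq 0. \qquad\square$$

**Lemma 2.3.** *Let $p$ be odd. If $F(X)\neq 0$, then $F^n(X)\neq 0$ for all $n\in\mathbb Z$.*

*Proof.* We have $H^*(C,K)=H^*(A,K)$ and $H^*(C,X)=H^*(A,X^O)$. For a $KA$-module $Y$, let $h^j(Y)$ be the part of degree $j$ of $\Sigma^{-1}\mathrm{Ext}^*_{KA}(Y,X^O)$. Thus $h^j(K)=F^j(X)$.

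The functors $h^j$ take short exact sequences to long exact sequences. They vanish on projective modules, because $\Sigma$ contains elements of positive degree. Hence $h^{j+i}(K)\cong h^j(\Omega^iK)$ for all $i,j\in\mathbb Z$.

Suppose $h^n(K)=0$. Since $A$ is a $p$-group, induction on the length gives $h^n(Y)=0$ for every $Y$. Taking $Y=\Omega^iK$ for all $i\in\mathbb Z$, we obtain $F(X)=0$. □

**Theorem 2.4.** *Let $p$ be odd and let $M$ be a $KG$-module. There is $\gamma>0$ such that $\dim\mathrm{Ext}^n_{KG}(M,M)\geq\gamma\,n^{r-1}$ whenever $n$ is large and one of the following holds:*

*(1) $\dim M$ is prime to $p$, and $n$ is $E$-admissible.*

*(2) The restriction of $M$ to $E$ has complexity $r$, and $d=1$.*

*(3) The restriction of $M$ to $E$ has complexity $r$, and $2d$ divides $n$.*

*Proof.* Put $X=\mathrm{End}_K(M)$, so that $\mathrm{Ext}^n_{KG}(M,M)=H^n(G,X)$. By Proposition 2.2, it is enough to show that $F^n(X)^T\neq 0$ in each case.

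(1) The trace splits off $K$ as a direct summand of $X$, so we may replace $X$ by $K$. If $d=1$, the claim is Lemma 2.3. If $d>1$, write $n=2dk-i$ with $0\leq i\leq r$. By Proposition 1.3, the element $y_1\cdots y_i\,x_1^{dk-i}$ of $F^n(K)$ is non-zero and $T$-invariant.

(2) and (3). The hypothesis on the complexity says that the kernel of $H^*(E,K)\to\mathrm{Ext}^*_{KE}(M,M)$ consists of nilpotent elements. Hence no element of $\Sigma$ annihilates $\mathrm{id}_M\in H^0(C,X)$, and $\mathrm{id}_M$ is non-zero in $F(X)$. If $d=1$, apply Lemma 2.3. If $d>1$ and $n=2dk$, use the element $x_1^{dk}\cdot\mathrm{id}_M$. □

Part (1) with $M=K$ is Theorem 0.4 (1).

**Corollary 2.5.** *Let $p$ be odd and let $M$ be a module whose complexity equals the $p$-rank of $G$. Then $\mathrm{Ext}^n_{KG}(M,M)\neq 0$ for all large multiples $n$ of $2(p-1)$. If $|G|$ is prime to $p-1$, then this holds for all large $n$.*

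*Proof.* By the theorem of Alperin and Evens, the complexity of $M$ is attained on an elementary abelian subgroup $E$, see [Ben, Chapter 5]. This subgroup must have maximal rank, so Theorem 2.4 (2) and (3) apply to it. The number $d(E)$ divides both $p-1$ and $|G|$. □

For $p=2$ we always have $d=1$, but $C$ need not have a normal $2$-complement. The group $SL_2(3)$ shows that Theorem 0.4 (1) then fails: its mod $2$ cohomology vanishes in all degrees congruent to $1$ or $2$ modulo $4$. We do have the following.

**Proposition 2.6.** *Let $p=2$ and assume that $C_G(E)$ has a subgroup of index $2$. If $\dim M$ is odd, then $\mathrm{Ext}^n_{KG}(M,M)\neq 0$ for all large $n$.*

*Proof.* By Duflot's theorem [D], the depth of $H^*(C,K)$ is at least the rank of the central subgroup $E$. This rank is also the Krull dimension, so the ring is Cohen–Macaulay. Its only associated prime is therefore $\ker\pi$, and it embeds in $F(K)$. By [CM], $H^1(C,K)\neq 0$ implies $H^n(C,K)\neq 0$ for all $n\geq 0$. Now apply Proposition 2.2 to the summand $K$ of $\mathrm{End}_K(M)$. □

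## 3. The initial gap

In this section $p$ is odd. To prove vanishing in low degrees, we choose the subgroup $E$ according to the cohomology class under consideration.

**Lemma 3.1.** *Let $Q\neq 1$ be a $p$-subgroup of $G$. Then $G$ has a maximal elementary abelian $p$-subgroup $E$ with $Q\leq N_G(E)$ and $Q\cap E\neq 1$.*

*Proof.* Among the elementary abelian $p$-subgroups that contain $\Omega_1(Z(Q))$ and are normalised by $Q$, choose $E$ maximal. Let $P$ be a Sylow $p$-subgroup of $N_G(E)$ containing $Q$. Then $E$ is maximal among the normal elementary abelian subgroups of $P$.

By Theorem 1.1 (2), $E$ contains all elements of order $p$ in $C_P(E)$. This group is a Sylow $p$-subgroup of $C_G(E)$. So $E$ contains all elements of order $p$ in $C_G(E)$, and hence is maximal in $G$. □

**Proof of Theorem 0.4 (2).** The hypothesis forces $d(E)>1$ for every maximal $E$. Suppose that $0\neq x\in H^n(G,K)$. Restriction to a Sylow $p$-subgroup is injective, so we can choose a $p$-subgroup $Q$ of least order with $\mathrm{res}^G_Q(x)\neq 0$. Since $n>0$, we have $Q\neq 1$.

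Take $E$ as in Lemma 3.1 and use the notation of Section 1. Let $D$ be the preimage of $T$ in $N$. It is normal in $N$, and $D/O=A\rtimes\langle t\rangle$ with $C_A(t)=1$.

By Proposition 1.3, $H^j(D,K)=H^j(C,K)^T=0$ for $0<j\leq n$. The Lyndon–Hochschild–Serre spectral sequence shows that $\mathrm{res}^G_N(x)$ is the inflation of a class $x'\in H^n(N/D,K)$. In particular, the restriction of $x'$ to $QD/D$ is non-zero.

We now lift $QD/D$ isomorphically to $N$. Let $H$ be the normaliser of $\langle t\rangle$ in $N/O$. All complements to $A$ in $D/O$ are conjugate, so the Frattini argument gives $N/O=AH$. Also $[A\cap H,t]\leq A\cap\langle t\rangle=1$, and thus $A\cap H\leq C_A(t)=1$. Therefore
$$N/O=A\rtimes H.$$

Let $\overline Q$ be the image of $Q$ in $N/O$, and put $\overline Q_1=A\overline Q\cap H$. Then $A\overline Q_1=A\overline Q$ and $A\cap\overline Q_1=1$. Let $Q_1$ be a Sylow $p$-subgroup of the preimage of $\overline Q_1$ in $N$. We have $Q_1D=QD$. We also have $Q_1\cap D=1$, because $A$ is the unique Sylow $p$-subgroup of $D/O$.

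So $Q_1$ maps isomorphically onto $QD/D$, and $\mathrm{res}^G_{Q_1}(x)\neq 0$. But $Q\cap D$ contains $Q\cap E\neq 1$, which gives $|Q_1|=|Q:Q\cap D|<|Q|$. This contradicts the choice of $Q$. □

**Proof of Theorem 0.3.** (1) By Theorem 0.4 (2), there is a maximal elementary abelian $p$-subgroup $E$ with $2d(E)-r(E)\leq m$. The integers that are not $E$-admissible are those congruent to one of $1,\dots,2d(E)-r(E)-1$ modulo $2d(E)$. So any $m$ consecutive integers include an $E$-admissible one. Apply Theorem 2.4 (1).

(2) Let $E$ have maximal rank. Then $r(E)+1\geq 2(p-1)\geq 2d(E)$, so every integer is $E$-admissible. Apply Theorem 2.4 (1) again. □

**Example 3.2.** Let $d>1$ divide $p-1$, and let $G=(C_p)^r\rtimes C_d$, where $C_d$ acts faithfully by scalars. By Proposition 1.3, $H^n(G,K)$ vanishes in every degree that is not admissible.

If $r\leq d$, the first non-zero cohomology in positive degree occurs in degree $m=2d-r$, and there are infinitely many gaps of length $m-1$. So Theorem 0.3 (1) is sharp.

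If $r=2p-4$ and $d=p-1$, then $H^n(G,K)=0$ for all $n\equiv 1\pmod{2p-2}$. So Theorem 0.3 (2) is sharp for every odd prime.

**Example 3.3.** Some hypothesis on $M$ is needed in Theorem 0.3. Let $G=G_1\times(C_p)^s$ with $G_1=C_p\rtimes C_{p-1}$, and let $M$ be the permutation module on $G/G_1$. Then $\mathrm{Ext}^n_{KG}(M,M)$ is a direct sum of copies of $H^n(G_1,K)$. It has infinitely many gaps, however large $s$ is.

**Example 3.4.** Groups of small rank can also have only finitely many gaps. Let $G=SL_3(p)$ with $p$ odd, and let $J$ be a nilpotent matrix with $J^2\neq 0$. Then $E=\{\exp(aJ+bJ^2)\mid a,b\in\mathbb F_p\}$ is a maximal elementary abelian $p$-subgroup. An element that conjugates $J$ to $\lambda J$ conjugates $J^2$ to $\lambda^2J^2$, so $d(E)=1$. Thus every module of dimension prime to $p$ has selfextensions in all large degrees.

**Remark 3.5.** By Proposition 1.3, the restriction $H^n(G,K)\to H^n(C_G(E),K)$ is zero if $n$ is not $E$-admissible. Suppose that the centralisers of the maximal elementary abelian $p$-subgroups detect $H^*(G,K)$. By Carlson [Carl], this holds whenever $H^*(G,K)$ is Cohen–Macaulay. Then Theorem 0.4 gives a complete answer in large degrees: $H^n(G,K)\neq 0$ if and only if $n$ is $E$-admissible for some $E$.

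We end this section with two consequences for modules whose dimension may be divisible by $p$.

**Corollary 3.6.** *Let $p$ be odd. Then $\mathrm{Ext}^n_{KG}(M,M)\neq 0$ for all large $n$ in each of the following cases:*

*(1) $G$ has a normal subgroup of index $p$, and the support variety of $M$ is the whole variety of $G$.*

*(2) $K$ is algebraically closed, $G$ is $p$-solvable, and $M$ is simple with a vertex of $p$-rank at least $2p-3$.*

*Proof.* (1) Theorem 0.4 (2) with $n=1$ gives a maximal $E$ with $d(E)=1$. The variety of the restriction of $M$ to $E$ is the preimage of the variety of $M$, see [Ben, Chapter 5]. So this restriction has complexity $r(E)$, and Theorem 2.4 (2) applies.

(2) By a theorem of Huppert [Nav, Theorem 10.11], $M$ is induced from a module $M_0$ of dimension prime to $p$ for some subgroup $H$. This subgroup contains a vertex of $M$, so Theorem 0.3 (2) applies to $M_0$. Since $M_0$ is a direct summand of the restriction of $M$ to $H$, the Eckmann–Shapiro lemma shows that $\mathrm{Ext}^n_{KH}(M_0,M_0)$ is a direct summand of $\mathrm{Ext}^n_{KG}(M,M)$. □

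## 4. Conjecture S for defect groups of exponent $p$

In this section $K$ is algebraically closed and $p$ is any prime. Let $S$ be a simple module, let $X=\mathrm{End}_K(S)$ with the conjugation action, and let $\rho:KG\to X$ be the representation. We identify the algebra $\mathrm{Ext}^*_{KG}(S,S)$ with $H^*(G,X)$.

We first deal with modules that have more than one lift. The proof adapts the comparison of ranks that Cruz and Marczinzik [CM] use for the trivial module. It needs no assumption on the defect groups.

**Proposition 4.1.** *If two distinct ordinary characters restrict to the Brauer character of $S$, then $\mathrm{Ext}^n_{KG}(S,S)\neq 0$ for all $n\geq 1$.*

*Proof.* Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero with residue field $K$, over which the two characters are afforded by lattices $L$ and $L'$. Both lattices reduce to $S$. A minimal projective resolution $P_\bullet$ of $L$ reduces to a minimal projective resolution of $S$. Hence $\mathrm{Hom}_{\mathcal OG}(P_i,L)$ and $\mathrm{Hom}_{\mathcal OG}(P_i,L')$ are both free of rank $e_i=\dim\mathrm{Ext}^i_{KG}(S,S)$.

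After inverting $p$, the complex $\mathrm{Hom}_{\mathcal OG}(P_\bullet,L')$ is exact. The complex $\mathrm{Hom}_{\mathcal OG}(P_\bullet,L)$ then has one-dimensional cohomology, concentrated in degree zero. If $e_n=0$, we can cut off both complexes at degree $n$ without changing their cohomology in lower degrees. This makes $\sum_{i<n}(-1)^ie_i$ equal to both $0$ and $1$, which is absurd. □

The next lemma rests on the fact that deformations of an absolutely simple module are determined by their traces, see [Cara]. We include the short argument.

**Lemma 4.2.** *Let $0\neq c\in H^1(G,X)$. There is $g\in G$ with the following properties. The subgroup $U$ generated by the $p$-part of $g$ lies in a defect group of the block of $S$, and the $KU$-homomorphism*
$$\varphi:X\to K,\qquad \varphi(f)=\mathrm{trace}(\rho(g)f),$$
*satisfies $\varphi_*(\mathrm{res}^G_U\,c)\neq 0$ in $H^1(U,K)$.*

*Proof.* Represent $c$ by a cocycle, and let $\rho':KG\to X$ be the linear map with $\rho'(h)=c(h)\rho(h)$ for $h\in G$. Then $\rho+\varepsilon\rho'$ is a representation over $K[\varepsilon]/(\varepsilon^2)$. So $\tau=\mathrm{trace}\circ\rho'$ is a class function.

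Suppose that $\tau=0$. For $a\in\ker\rho$ and $a'\in KG$ we get $\mathrm{trace}(\rho'(a)\rho(a'))=\tau(aa')=0$. Since $\rho$ is surjective, $\rho'(a)=0$. Thus $\rho'$ induces a derivation of the matrix algebra $X$. This derivation is inner, so $c$ is a coboundary, a contradiction. Hence there is $g\in G$ with $\tau(g)\neq 0$.

Let $b$ be the block idempotent of $S$, and let $D$ be a defect group. The idempotent $1-b$ is killed by $\rho$, and hence by $\rho+\varepsilon\rho'$. It follows that $\sum_{h\in G}\tau(h)h^{-1}$ lies in $Z(KGb)$, and so in $\mathrm{tr}_D^G((KG)^D)$. The latter space is spanned by the class sums of those $h$ for which a Sylow $p$-subgroup of $C_G(h)$ is conjugate to a subgroup of $D$. Therefore $U$ lies in a conjugate of $D$.

Finally, $\varphi$ is $\langle g\rangle$-invariant, so $\varphi\circ c$ is a homomorphism from $\langle g\rangle$ to the additive group of $K$. Its value at $g$ is $\tau(g)\neq 0$. It vanishes on elements of order prime to $p$, and so it is non-zero on $U$. □

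**Lemma 4.3.** *Let $g$, $U$ and $\varphi$ be as in Lemma 4.2, and assume $|U|=p$. Put $e=1$ if $p=2$, and $e=2$ otherwise. If $\xi\in H^e(G,X)$ satisfies $\varphi_*(\mathrm{res}^G_U\,\xi)\neq 0$, then $\xi$ is not nilpotent.*

*Proof.* Let $0\neq x\in H^e(U,K)$, and let
$$B=\hat H^0(U,X)=X^U/\mathrm{tr}_1^U(X).$$
Multiplication by $x^j$ is an isomorphism $B\to H^{ej}(U,X)$ for all $j\geq 1$. Write $\mathrm{res}^G_U\,\xi=fx$ with $f\in B$. Then $\mathrm{res}^G_U(\xi^j)=f^jx^j$, so it suffices to show that $f$ is not nilpotent.

The trace vanishes on $\mathrm{tr}_1^U(X)$, so it is defined on $B$. It vanishes on nilpotent elements of $B$, because $\mathrm{trace}(a^p)=\mathrm{trace}(a)^p$. By hypothesis $\mathrm{trace}(\rho(g)f)\neq 0$, so $\rho(g)f$ is not nilpotent in $B$.

The element $g$ centralises $U$ and fixes every class restricted from $G$. Hence $\rho(g)$ commutes with $f$ in $B$. It follows that $f$ is not nilpotent. □

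**Proof of Theorem 0.5.** Let $0\neq c\in H^1(G,X)$, and take $g$, $U$ and $\varphi$ from Lemma 4.2. Then $U$ is non-trivial, so it has order $p$. If $p=2$, Lemma 4.3 shows that $c^n\neq 0$ for all $n$, and we are done.

Now let $p$ be odd, and let $\chi$ be a character lifting $S$. By Proposition 4.1, we may assume that $\chi$ is the only one. Then $\chi$ is fixed by every Galois automorphism that fixes the roots of unity of order prime to $p$. So its values lie in the fraction field of the ring $\mathcal W$ of Witt vectors of $K$. This field has trivial Brauer group [Se, Chapter X, §7]. Therefore $\chi$ is afforded by a $\mathcal WG$-lattice $L$, and $L/pL\cong S$.

The lift $\mathrm{End}_{\mathcal W}(L)$ of $X$ defines a Bockstein operator $\beta$ on $H^*(G,X)$. It is a derivation with $\beta^2=0$, and it commutes with restriction. The formula defining $\varphi$ also defines a $\mathcal WU$-homomorphism $\mathrm{End}_{\mathcal W}(L)\to\mathcal W$, so $\varphi_*$ commutes with the Bockstein operators. Since $|U|=p$, the Bockstein $H^1(U,K)\to H^2(U,K)$ is injective. Thus $\xi=\beta(c)$ satisfies
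$$\varphi_*(\mathrm{res}^G_U\,\xi)=\beta\big(\varphi_*(\mathrm{res}^G_U\,c)\big)\neq 0.$$

By Lemma 4.3, $\xi^j\neq 0$ for all $j\geq 0$. This gives selfextensions in all even degrees. Moreover $\beta(c\,\xi^j)=\xi^{j+1}\neq 0$, so $c\,\xi^j\neq 0$. This gives selfextensions in all odd degrees. □

## References

[Ben] Benson, D. J.: *Representations and cohomology. II: Cohomology of groups and modules.* Cambridge Studies in Advanced Mathematics 31, Cambridge University Press, 1991.

[BCR] Benson, D. J.; Carlson, J. F.; Robinson, G. R.: *On the vanishing of group cohomology.* J. Algebra 131 (1990), 40–73.

[BJT] Bergh, P. A.; Jorgensen, D. A.; Thompson, P.: *Asymptotic vanishing of cohomology in triangulated categories.* arXiv:2405.12763.

[Cara] Carayol, H.: *Formes modulaires et représentations galoisiennes à valeurs dans un anneau local complet.* Contemp. Math. 165 (1994), 213–237.

[Carl] Carlson, J. F.: *Depth and transfer maps in the cohomology of groups.* Math. Z. 218 (1995), 461–468.

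[CM] Cruz, T.; Marczinzik, R.: *Nonvanishing of cohomology for groups.* arXiv:2609.24573.

[D] Duflot, J.: *Depth and equivariant cohomology.* Comment. Math. Helv. 56 (1981), 627–637.

[EKM] Erdmann, K.; Klász, V.; Marczinzik, R.: *Selfextensions of modules over group algebras.* With an appendix by B. Böhmler and R. Marczinzik. J. Algebra 649 (2024), 319–346.

[Hup] Huppert, B.: *Endliche Gruppen I.* Grundlehren der mathematischen Wissenschaften 134, Springer, 1967.

[Nav] Navarro, G.: *Characters and blocks of finite groups.* London Mathematical Society Lecture Note Series 250, Cambridge University Press, 1998.

[Q] Quillen, D.: *The spectrum of an equivariant cohomology ring. I, II.* Ann. of Math. 94 (1971), 549–572 and 573–602.

[Se] Serre, J.-P.: *Local fields.* Graduate Texts in Mathematics 67, Springer, 1979.

[Sw1] Swan, R. G.: *The nontriviality of the restriction map in the cohomology of groups.* Proc. Amer. Math. Soc. 11 (1960), 885–887.

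[Sw2] Swan, R. G.: *The $p$-period of a finite group.* Illinois J. Math. 4 (1960), 341–346.
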